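\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Symmetric contact systems of segments and pseudotriangulations for all discrete groups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every discrete group of plane isometries we determine the quotient graphs of generic symmetric contact systems of line segments, and those of symmetric pointed pseudotriangulations. This answers a question of Cruickshank and Schulze, who treated groups generated by one translation or one rotation. Both answers are sparsity counts, and the two counts can differ when the group contains half-turns. For a lattice of translations the expected count is not sufficient. We find one further obstruction and prove that there are no others.
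\end{abstract}

\section{Introduction}

Planar Laman graphs have two well known geometric descriptions. Thomassen \cite{Th} showed that their subgraphs are the graphs of generic contact systems of segments. Streinu \cite{St} and Haas et al.\ \cite{Haas} showed that they are the graphs of pointed pseudotriangulations.

Cruickshank and Schulze \cite{CS} proved symmetric versions of both theorems for a group generated by a translation or by a rotation. They asked for analogues for all discrete subgroups of the Euclidean group \cite[Remark 8.6]{CS}. To our knowledge the question has remained open for every wallpaper group. The closest work concerns the torus. Cruickshank, Kitson, Power and Shakir \cite{CKPS} represent $(2,2)$-sparse torus graphs by contacts of circular arcs. Kenyon and Sheffield \cite{KS} relate periodic systems of segments without free ends to dimers. Borcea and Streinu \cite{BS} establish rigidity properties of periodic pointed pseudotriangulations.

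We answer the question for all groups, keeping the convention of \cite{CS} that segments avoid mirrors and centres of rotation. The results are these.
\begin{enumerate}
\item The graphs of generic symmetric contact systems are characterised by a sparsity count (Theorem \ref{thm:contact}).
\item The graphs of symmetric pointed drawings and pointed pseudotriangulations are characterised by a second count (Theorem \ref{thm:pointed}).
\item For a lattice of translations, no count depending only on the groups of subgraphs is correct. There is a counterexample with four vertices (Example \ref{ex}). The missing condition comes from the triangle with vertices $(0,0),(2,0),(0,2)$, which is exceptional among lattice polygons without interior lattice points.
\end{enumerate}

\subsection{Comments on the presentation}

In place of the inductive constructions of \cite{CS} we solve a system of equilibrium equations. Without symmetry, this form of Tutte's method is due to de Fraysseix and Ossona de Mendez \cite{FO} for segments and to Haas et al.\ \cite{Haas} for pseudotriangulations. Our angle labellings and corner count follow \cite{Haas,OSSS}. Lemma \ref{lem:index} is a variant of the index count of Gortler, Gotsman and Thurston \cite{GGT}.

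On a torus, equilibrium equations with non-symmetric weights usually have no solution (see \cite{EL,LWZ}). We overcome this with a polygon of homology classes of orientations, modelled on the Newton polygon of dimer theory \cite{KOS}. Section \ref{sec:complete} borrows the use of maximal blockers from \cite{FJW,CS}.

The combinatorial results are stated in Section \ref{sec:statements} and proved in Sections \ref{sec:unions}--\ref{sec:complete}, after their applications. The case of a finite rotation group is quoted from \cite{CS}.

\section{Terminology and notation}

\subsection{Groups and surface graphs}

Let $\Gamma$ be a discrete group of isometries of $\R^2$, let $\tilde\Sigma$ be the set of points with trivial stabiliser, and put $\Sigma=\tilde\Sigma/\Gamma$. A \emph{$\Sigma$-graph} $G$ is a finite graph embedded in $\Sigma$, with loops and parallel edges allowed. Its preimage in the plane is $\tilde G$. Two $\Sigma$-graphs are \emph{isomorphic} if a homeomorphism of $\tilde\Sigma$ commuting with $\Gamma$ carries one preimage to the other. The length of the boundary walk of a face $F$ is $|F|$.

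For a connected $\Sigma$-graph $H$, let $\Gamma_H$ be the stabiliser of a component of $\tilde H$. This group contains no reflection, so it is one of the following:
\begin{itemize}
\item a finite rotation group $C_n$;
\item a frieze group $Z_t$, $Z_g$ or $D_\infty$, generated respectively by a translation, a glide reflection or two half-turns;
\item one of the wallpaper groups $p1,p2,p3,p4,p6,pg,pgg$.
\end{itemize}
We call $H$ \emph{balanced} if $\Gamma_H$ is trivial and \emph{full} if $\Gamma_H$ is a wallpaper group. Two connected doubly periodic graphs must meet, so if $H$ is full then $\tilde H$ is connected and $\Gamma_H=\Gamma$.

When $\Gamma$ is a wallpaper group, $\Lambda$ denotes its lattice of translations and $\hat G=\tilde G/\Lambda$. We identify $H_1(\R^2/\Lambda)$ with $\Lambda$. The \emph{rank} of a graph on this torus is the rank of the subgroup generated by its cycles. A graph of rank $2$ meets every closed curve of non-zero class.

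\subsection{Symmetric contact systems}

As in \cite{CS}, a \emph{generic $\Gamma$-symmetric contact system} is a $\Gamma$-invariant set $\mathcal L$ of segments in $\tilde\Sigma$, with finitely many orbits, such that no point is interior to two segments or is an end of two segments. An end is \emph{free} if it lies on no other segment.

Contract, equivariantly, a middle piece of each segment containing all its interior contact points, and discard the free ends. The quotient by $\Gamma$ is a $\Sigma$-graph $G_{\mathcal L}$, whose vertices are the orbits of segments and whose edges are the orbits of contacts. We regard it as undirected. Deleting and shortening segments shows that every subgraph of $G_{\mathcal L}$ is again the graph of such a system.

\section{Gain sparsity counts}

Put $f(H)=2|V(H)|-|E(H)|$, so that
\begin{equation}\label{eq:mod}
f(A\cup B)+f(A\cap B)=f(A)+f(B).
\end{equation}
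We use two functions of a group, $c$ for segments and $c^*$ for pointed drawings.
\[
\begin{array}{c|ccccccc}
 & C_1 & C_2,\,Z_t & C_n\,(n\ge3),\,Z_g & D_\infty & p2 & pgg,\,p4,\,p6 & p1,\,pg,\,p3\\ \hline
c & 3&2&1&1&0&0&0\\
c^* & 3&2&1&2&2&1&0
\end{array}
\]
Suppose that $\Gamma=p1$. A $\Sigma$-graph $H$ is \emph{pinched} if, for some vertex $s$, there is a subgraph $K$ of $\tilde H$ consisting of one lift of each edge, one lift of each vertex other than $s$, and at most three lifts of $s$. We call $K$ an \emph{unfolding} of $H$ at $s$.

Let $\kappa\in\{c,c^*\}$. For connected $H$ put $\kappa(H)=\kappa(\Gamma_H)$, with one exception:
\[
\kappa(H)=1\quad\text{if $\Gamma=p1$ and $H$ is full and pinched.}
\]
A $\Sigma$-graph is \emph{$\kappa$-sparse} if $f(H)\ge\kappa(H)$ for every connected subgraph $H$ with an edge. Such a subgraph is \emph{tight} if equality holds.

Enlarging a connected graph never increases $\kappa$. So if $C$ is a $\kappa$-sparse subgraph of a connected graph $Z$, then each component of $C$ has $f\ge\min\{2,\kappa(Z)\}$, and
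\begin{equation}\label{eq:mono}
f(C)\ge\kappa(Z)\quad\text{if $C$ has an edge.}
\end{equation}

\begin{theorem}\label{thm:contact}
Let $\Gamma$ be any discrete group of isometries of the plane. A $\Sigma$-graph is isomorphic to the graph of a generic $\Gamma$-symmetric contact system if and only if it is $c$-sparse.
\end{theorem}

\begin{example}\label{ex}
The exception for pinched graphs is needed. Let $\Gamma=2\Z^2$. Let $K$ be the triangle $(0,0),(2,0),(0,2)$ with its sides subdivided at their midpoints, together with edges from $(1,1)$ to $(1,0)$ and to $(0,1)$. See Figure \ref{fig}.

The image $G$ of $K$ is $K_4-e$ with three edges doubled, and the three digons have pairwise independent classes. So subgraphs of rank $0,1,2$ with an edge have $f\ge3,2,0$ respectively. Since $f(G)=0$, a contact system for $G$ would have no free ends, and all its faces would be convex. But the shaded face would have three sides on translates of one segment, and no convex polygon has three parallel sides.
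\end{example}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (2,0)--(2,2)--(0,2)--cycle;
\foreach \x/\y in {0/0,2/0,0/2,2/2}{
\begin{scope}[shift={(\x,\y)}]
\draw (0,0)--(2,0)--(0,2)--cycle (1,0)--(1,1)--(0,1);
\fill (1,0) circle (2pt) (1,1) circle (2pt) (0,1) circle (2pt);
\end{scope}}
\draw[line width=1.6pt] (0,0)--(2,0)--(0,2)--cycle (1,0)--(1,1)--(0,1);
\foreach \x/\y in {0/0,2/0,4/0,0/2,2/2,4/2,0/4,2/4}
\draw[fill=white] (\x,\y) circle (3pt);
\end{tikzpicture}
\caption{Example \ref{ex}. The unfolding $K$ is bold and the lifts of $s$ are white.}
\label{fig}
\end{figure}

\subsection{Necessity of the counts}

\begin{lemma}\label{lem:KN}
Let $H$ be full and pinched, with $f(H)=0$ and unfolding $K$. There is a basis $u,v$ of $\Lambda$ such that
\[
K_N=\bigcup_{i,j\ge0,\ i+j<N}(K+iu+jv)
\]
is connected and $f(K_N)=2N+2$.
\end{lemma}

\begin{proof}
The class of a cycle of $H$ is zero or the difference of two lifts of $s$ in one component of $K$. As $H$ is full, $K$ is connected and contains three lifts $s_0,s_0+u,s_0+v$, where $u,v$ is a basis. Thus $f(K)=4$. The copies of $K$ overlap only in lifts of $s$, so $f(K_N)=(4-6)\binom{N+1}2+2\binom{N+2}2=2N+2$.
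\end{proof}

Note that $K_N$ has three supporting lines, parallel to $u$, $v$ and $u-v$, each of which touches $N$ consecutive copies of $K$.

\begin{proof}[Proof of necessity in Theorem \ref{thm:contact}]
It is enough to bound $f(H)$ when $H=G_{\mathcal L}$ is connected and has an edge. Consider the segments of one component of $\tilde H$. The number of $\Gamma_H$-orbits of their free ends is $f(H)$, so $f(H)\ge0$.

Touching segments are not parallel. Hence a segment lying in a supporting line has two free ends. If a supporting line contains no segment, then it meets the system only in free ends.

If $\Gamma_H=C_n$, the convex hull has at least three vertices, all free, and so $f(H)\ge\lceil3/n\rceil$. If $\Gamma_H$ is a frieze group, each boundary line of the narrowest strip containing the segments contains a free end. These two ends lie in different orbits when $\Gamma_H=Z_t$.

Finally let $H$ be full and pinched with $f(H)=0$. The subsystem given by $K_N$ has at most $2N+2$ free ends. It has at least $N$ on each of three supporting lines, and so at least $3N-3$ in all. This is impossible for $N=6$.
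\end{proof}

\section{Properties of tight graphs: statements}\label{sec:statements}

In this section $\Gamma$ is a wallpaper group without reflections. A full $\kappa$-sparse graph $G$ with $f(G)=\kappa(\Gamma)$ is called \emph{$\kappa$-saturated}.

\begin{proposition}\label{prop:complete}
Every $\kappa$-sparse $\Sigma$-graph is a subgraph of a $\kappa$-saturated one.
\end{proposition}

\begin{proof}
See Section \ref{sec:complete}.
\end{proof}

Let $G$ be $\kappa$-saturated. For a face $F$ of $\tilde G$, let $r_F$ be the order of its stabiliser and let $k_F=r_F\lceil3/r_F\rceil$. Give each edge \emph{weight} $1$. Give $F$ weight $\eps(F)=0$ if $\kappa=c$, and $\eps(F)=k_F-3$ if $\kappa=c^*$. In the second case $\eps(F)/r_F$ equals $0,\frac12,0,\frac14,\frac12$ for $r_F=1,2,3,4,6$. Inspecting the cone points of the seven groups gives
\begin{equation}\label{eq:eps}
\sum_{\text{orbits of faces}}\eps(F)/r_F=\kappa(\Gamma).
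\end{equation}
A set $U$ of vertices \emph{spans} the edges and faces all of whose vertices lie in $U$. For a finite set $U$ in $\tilde G$ or $\hat G$, let $d(U)$ be $2|U|$ minus the total weight spanned by $U$.

\begin{proposition}\label{prop:cover}
Let $G$ be $\kappa$-saturated.
\begin{enumerate}
\item[(a)] In $\hat G$ we have $d(U)\ge0$. If $U\ne\emptyset$ and $d(U)=0$, then $U$ spans a subgraph of rank $2$.
\item[(b)] In $\tilde G$ we have $d(U)\ge3$ whenever $2\le|U|<\infty$.
\item[(c)] The edges and faces incident with a finite set $U$ of vertices of $\tilde G$ have total weight at least $2|U|$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Section \ref{sec:unions}.
\end{proof}

Let $D$ be a $\Gamma$-invariant digraph with finitely many orbits, drawn in the plane without crossings. Opposite arcs may share an edge. A \emph{sink} is a strong component that no arc leaves. We will need two conditions.
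\begin{itemize}
\item[(D1)] Every sink of $D/\Lambda$ has rank $2$.
\item[(D2)] For each non-zero homomorphism $\varphi:\Gamma\to\R$ there is a directed path from some vertex $t$ to a vertex $gt$ with $\varphi(g)>0$.
\end{itemize}
The second is vacuous unless $\Gamma$ is $p1$ or $pg$. An orientation of a $\Sigma$-graph satisfies these conditions if its lift does.

\begin{proposition}\label{prop:polygon}
Let $\Gamma$ be $p1$ or $pg$ and let $R$ be a full $\Sigma$-graph. Let $\mathcal O\neq\emptyset$ be the set of orientations of $R$ with some prescribed outdegrees. Suppose that all members of $\mathcal O$ satisfy (D1) and none satisfies (D2).

Then there are $q\in\{2,3\}$, surjective homomorphisms $\varphi_1,\dots,\varphi_q:\Gamma\to\Z$ with sum zero, and functions $h_i:V(\tilde R)\to\Z$ with $h_i(gt)=h_i(t)+\varphi_i(g)$, such that every member of $\mathcal O$ satisfies
\begin{equation}\label{eq:flux}
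a_1+\dots+a_q\le q-1.
\end{equation}
Here $a_i$ is the sum of the positive increments of $h_i$ along the arcs of $R$. If $q=3$, then $\Gamma=p1$ and $(\varphi_1,\varphi_2):\Gamma\to\Z^2$ is an isomorphism.
\end{proposition}

\begin{proof}
See Section \ref{sec:orient}.
\end{proof}

\section{Sufficiency of the counts}

Until Section \ref{sec:other}, $\Gamma$ is a wallpaper group without reflections.

\subsection{Equilibrium maps}

\begin{lemma}\label{lem:eq}
If $D$ satisfies (D1) and (D2), there is an equivariant map $p:V(D)\to\R^2$ such that each $p(t)$ is a convex combination, with positive coefficients, of the images of the out-neighbours of $t$.
\end{lemma}

\begin{proof}
By (D1), $D/\Lambda$ has a unique sink $S$. It meets, and so contains, every directed cycle of non-zero class. The classes of the directed cycles of $S$ generate a cone which spans $\R^2$ and is invariant under the point group.

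Suppose that this cone is not $\R^2$. Then some non-zero linear function $\ell$ is non-negative on it. By summing over the point group we may take $\ell$ invariant. The homomorphism $g\mapsto-\ell(g(0))$ then contradicts (D2).

So the cone is $\R^2$, and $S$ carries a circulation of class zero that is positive on every arc. Average it over $\Gamma/\Lambda$. Define transition probabilities $P$ proportional to the circulation on $S$, and uniform elsewhere. The unique stationary measure of this Markov chain on $D/\Lambda$ is proportional to the flow through each vertex.

Let $b(t)\in\R^2$ be the expected displacement in one step from $t$, measured in the given drawing. The stationary mean of $b$ is a multiple of the class of the circulation, so it is zero. Hence $(I-P)u=b$ has a $\Lambda$-periodic solution. The map $p(t)=t+u(t)$ satisfies $Pp=p$ and commutes with $\Lambda$. Finally, average $g^{-1}pg$ over $g\in\Gamma/\Lambda$.
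\end{proof}

Let $T$ be a connected $\Lambda$-invariant plane graph with finite quotient. Let $h:V(T)\to\R$ satisfy $h(t+\lambda)=h(t)+\ell(\lambda)$, where $\ell\neq0$ is linear. An edge or face is \emph{level} if $h$ is constant on it. The vertices, level edges and level faces form a complex in the torus, whose components are the \emph{level components}. An angle is \emph{monotone} if $h$ strictly increases away from its vertex along one of its edges and strictly decreases along the other.

\begin{lemma}\label{lem:index}
Suppose that every level component has a monotone angle at one of its vertices. Then every level component is contractible and has at most two monotone angles. Moreover, the non-level edges around each non-level face form one ascending run and one descending run.
\end{lemma}

\begin{proof}
Walk around a non-level face, ignoring level edges. Call two consecutive edges a \emph{pass} if both ascend or both descend. Each such face has at least two consecutive pairs that are not passes. So if there are $E_1$ non-level edges and $F_1$ non-level faces, the number of passes is at most
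\[
2E_1-2F_1=2\sum_Z\chi(Z),
\]
where $Z$ runs over the level components.

The passes at $Z$ are the changes between ascending and descending edges leaving $Z$, read around the boundary of a regular neighbourhood. Their number is therefore even. A monotone angle is a pass, so this number is at least $2\ge2\chi(Z)$. Equality must hold throughout, which gives all the assertions.
\end{proof}

\subsection{Wallpaper groups without reflections}

\begin{lemma}\label{lem:good}
A $c$-saturated graph $G$ has an orientation with all outdegrees $2$ that satisfies (D1) and (D2).
\end{lemma}

\begin{proof}
Since $f\ge0$ on subgraphs and $f(G)=0$, Hall's theorem gives orientations with all outdegrees $2$. In any of them $d(U)$ counts the arcs leaving $U$, so (D1) follows from Proposition \ref{prop:cover}(a).

Suppose that none satisfies (D2). Fix one, and apply Proposition \ref{prop:polygon}. The function $h=\sum h_i$ descends to $G$. Let $W$ be the subgraph formed by the vertices minimising $h$ and the edges between them along which every $h_i$ is constant. An arc that starts in $W$ but is not in $W$ increases some $h_i$. There are $f(W)$ such arcs, so $f(W)\le q-1$.

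If $q=2$, each component of $W$ has its group in $\ker\varphi_1$, which is generated by a translation. Then $f(W)\ge2$, a contradiction.

If $q=3$, each component of $W$ is balanced, so $W$ is a single vertex $s$. By \eqref{eq:flux}, each of the two arcs leaving $s$ increases exactly one $h_i$, by exactly $1$, and no other arc increases any $h_i$. Add constants so that all $h_i$ vanish at one lift of $s$. Let $K$ be the subgraph of $\tilde G$ spanned by
\[
\{h_1\le1,\ h_2\le0,\ h_3\le0\}.
\]
A vertex other than $s$ has $h\ge1$, and so has at most one lift in $K$. The vertex $s$ has three, with values $(0,0,0)$, $(1,-1,0)$ and $(1,0,-1)$. Each of the three bounds is attained by exactly two of them. Hence exactly four arcs leave $K$, and $f(K)=4$. As $G$ has no loops, $K$ contains at most one lift of each edge. Its image in $G$ is thus pinched and has $f=0$, contrary to $c$-sparsity.
\end{proof}

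\begin{proposition}\label{prop:stretch}
Every $c$-saturated graph $G$ is isomorphic to the graph of a generic $\Gamma$-symmetric contact system.
\end{proposition}

\begin{proof}
Orient $G$ by Lemma \ref{lem:good}. The two edges leaving a vertex $v$ of $\tilde G$ form a curve $\sigma_v$. Slide the heads of the edges entering $v$ to distinct interior points of $\sigma_v$, equivariantly and without crossings. We obtain a contact system of curves with graph $G$. Its union is a cubic plane graph $T$ whose vertices are the contact points.

Let $D$ have arcs from each contact point to its two neighbours on the curve to which it is interior. From an interior contact point of $\sigma_v$ one can reach both ends of $\sigma_v$. So directed walks in $\tilde G$ give directed walks in $D$, and $D$ satisfies (D1) and (D2). Take $p$ from Lemma \ref{lem:eq}. It maps the contact points of each curve either to one point, or in strict order along a segment.

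Let $\ell\ne0$ be linear and put $h=\ell\circ p$. On each curve $h$ is constant or strictly monotone. A contact point interior to a non-level curve has a monotone angle, on the side away from the curve that ends there. This covers the level components that are single points. Any other level component consists of the curves of a connected set $U\subset V(\hat G)$, together with some faces, and has at least $d(U)$ monotone angles. Since $\ell$ vanishes on the cycles spanned by $U$, Proposition \ref{prop:cover}(a) gives $d(U)\ge1$.

Thus Lemma \ref{lem:index} applies. Each such $U$ lifts to a finite set in $\tilde G$ with $d\le2$, so it is a single vertex by Proposition \ref{prop:cover}(b). Therefore two touching curves are never both level. As $\ell$ was arbitrary, every curve maps to a proper segment, and touching curves map to non-parallel segments.

The boundary of a face of $T$ now maps to a closed polygon on which every linear function rises once and falls once. Such a polygon is convex and traversed once. At a contact point, the two faces beside the ending curve have corners there, and so lie on opposite sides of its segment. Hence $p$ preserves the orientation of both faces or of neither. These are the two faces at the corresponding edge of $\tilde G$, so all faces are oriented alike. The three angles at each contact point then fit together, with sum $2\pi$.

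Extend $p$ equivariantly by homeomorphisms on edges and faces. The result is a local homeomorphism of $\R^2$ commuting with $\Lambda$. It is therefore a covering, and so a homeomorphism. It carries the curves to the required segments.
\end{proof}

Together with Proposition \ref{prop:complete}, this proves Theorem \ref{thm:contact} for the seven wallpaper groups without reflections.

\subsection{The remaining groups}\label{sec:other}

Let $G$ be $c$-sparse.

Suppose that $\Gamma$ is trivial, $Z_t$, $Z_g$ or $D_\infty$. Adjoin long translations, perpendicular to the axis if there is one, to obtain a group $\Gamma'$ of type $p1$, $p1$, $pg$ or $p2$. The distinct $\Gamma'$-images of $\tilde G$ are disjoint. Their union covers a graph with the same subgraphs and groups as $G$. Realise that graph, and keep the segments belonging to $\tilde G$.

Suppose that $\Gamma=C_n$ with $n\ge2$. Cruickshank and Schulze \cite[Theorems 5.2 and 5.3]{CS} prove that a homeomorphism of $\Sigma$ carries any $c$-sparse graph to some $G_{\mathcal L}$. A lift of this homeomorphism either commutes with the generator of $\Gamma$ or inverts it. In the second case we reflect $\mathcal L$.

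Finally suppose that $\Gamma$ contains reflections. The mirrors cut the plane into open convex chambers, which $\Gamma$ permutes transitively. The stabiliser $\Gamma_0$ of a chamber $\Omega$ contains no reflection and is not a wallpaper group. It preserves a point $A\in\Omega$ if it is finite, and a line $A\subset\Omega$ otherwise. Stretching away from $A$ gives a $\Gamma_0$-equivariant homeomorphism $\theta:\Omega\to\R^2$ that is the identity within some positive distance of $A$. Realise $\theta(\tilde G\cap\Omega)$ for the group $\Gamma_0$. An affine contraction towards $A$ commutes with $\Gamma_0$ and moves the realisation into the region where $\theta$ is the identity. Its $\Gamma$-orbit then realises $G$. This completes the proof of Theorem \ref{thm:contact}.

\section{Pseudotriangulations}

A \emph{pointed drawing} is a $\Sigma$-graph $H$ such that $\tilde H$ has straight edges and an angle larger than $\pi$ at every vertex.

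Suppose that $H$ is connected and has an edge. It embeds cellularly in the closed surface $S$ obtained from $\R^2/\Gamma_H$ by adding a point at each end. Each face contains at most one cone point or end. The number of convex angles in a face is at least
\begin{itemize}
\item $3$ for an ordinary face, and $\lceil3/r\rceil$ at a cone point of order $r$;
\item $0$ at the end of a finite group, and $1$ at an end of a frieze group.
\end{itemize}
For the last bound, note that a supporting line is not covered by edges, by pointedness. Each uncovered interval between two points of contact cuts a pocket off the outer face, and each pocket contains a convex angle.

Extending the definition in \cite{CS}, we call $H$ a \emph{pointed pseudotriangulation} if every face attains its bound.

\begin{theorem}\label{thm:pointed}
Let $\Gamma$ be any discrete group of isometries of the plane. A $\Sigma$-graph is isomorphic to a pointed drawing if and only if it is $c^*$-sparse. A connected $\Sigma$-graph $G$ with an edge is isomorphic to a pointed pseudotriangulation if and only if it is $c^*$-sparse and $f(G)=c^*(\Gamma_G)$.
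\end{theorem}

\subsection{Necessity}

With $H$ as above, there are $2|E(H)|-|V(H)|$ convex angles. If $b_F$ is the bound for the face $F$, Euler's formula gives
\[
f(H)\ge3\chi(S)-\sum_F(3-b_F),
\]
with equality exactly for pointed pseudotriangulations. Here $\chi(S)$ is $0$ for $p1$ and $pg$, is $1$ for $Z_g$ and $pgg$, and is $2$ otherwise. In each case the right side equals $c^*(\Gamma_H)$. In particular, the second assertion of the theorem follows from the first.

Suppose that $H$ is full and pinched with $f(H)=0$, and take $K_N$ from Lemma \ref{lem:KN}. The same count shows that the outer face of $K_N$ has at most $f(K_N)-3=2N-1$ convex angles. Each of the three supporting lines contains $N$ consecutive translates of a vertex. The interval between two of these is not covered by edges, since otherwise $\tilde H$ would contain the whole line. So there are at least $3(N-1)$ pockets. This is impossible for $N=3$.

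\subsection{Labellings}

We turn to sufficiency. For $\Gamma=C_n$ every sparse graph extends to a tight one, and every tight one is the graph of a pointed pseudotriangulation \cite[Proposition 6.4 and Theorem 8.3]{CS}. The reductions of Section \ref{sec:other} therefore apply unchanged. By Proposition \ref{prop:complete} we may assume that $\Gamma$ is a wallpaper group without reflections and that $G$ is $c^*$-saturated.

A \emph{labelling} is a $\Gamma$-invariant choice of one \emph{big} angle at each vertex of $\tilde G$ that leaves exactly $k_F$ \emph{small} angles in each face $F$.

A \emph{region} is a finite non-empty set $X$ of faces of $\tilde G$ or $\hat G$ that is connected through shared edges. Let $X^\circ$ be the interior of the union of the closed faces, let $I$ be the set of vertices in $X^\circ$, and let $V_X$ be the set of all vertices of these faces. Put
\[
\beta(X)=\sum_{F\in X}(|F|-k_F)-|I|.
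\]
In any labelling, $\beta(X)$ counts the boundary vertices of $X$ whose big angle lies in $X$.

Let $X$ have $m$ interior edges and $L$ boundary edges, and let its faces have total weight $\eps(X)$. Then $\sum|F|=2m+L$ and $\chi(X^\circ)=|I|-m+|X|$. There are at most $L$ boundary vertices. Hence
\begin{equation}\label{eq:beta}
\beta(X)+3\chi(X^\circ)=2|I|+L-m-\eps(X)\ge d(V_X).
\end{equation}

\begin{lemma}\label{lem:beta}
Every region $X$ of $\hat G$ has $\beta(X)\ge0$. The inequality is strict unless $X^\circ$ is a disc or the whole torus. Moreover, a labelling exists.
\end{lemma}

\begin{proof}
If $X^\circ$ is a disc, lift it to the plane and use \eqref{eq:beta} and Proposition \ref{prop:cover}(b). For the whole torus $\beta=0$ by \eqref{eq:eps}. Otherwise $\chi(X^\circ)\le0$, so $\beta(X)\ge d(V_X)\ge0$. Equality would force $\chi(X^\circ)=0$, $d(V_X)=0$ and equality in \eqref{eq:beta}. The closure of $X^\circ$ would then be an embedded annulus containing every edge spanned by $V_X$. This contradicts Proposition \ref{prop:cover}(a).

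Given a set $U$ of vertices of $\hat G$, split the faces incident with it into maximal regions. Summing $\beta\ge0$ gives $\sum(|F|-k_F)\ge|U|$. For invariant $U$, this is Hall's condition for assigning the vertices of $G$ to incident faces with capacities $(|F|-k_F)/r_F$. These capacities are non-negative integers with sum $|V(G)|$, so an assignment gives a labelling.
\end{proof}

\begin{lemma}\label{lem:exits}
Let $Z$ be a finite contractible complex of vertices, edges and faces of $\tilde G$ that contains a face. In any labelling, at least three vertices of $Z$ have their big angle outside $Z$.
\end{lemma}

\begin{proof}
Let $\nu(Z)$ be the number of such vertices. If $Z$ is a disc bounded by a cycle, with face set $X$, then
\[
\nu(Z)=L-\beta(X)=3+m+\eps(X)-2|I|\ge3
\]
by Proposition \ref{prop:cover}(c). A single edge has $\nu=2$. In general $Z$ is a tree-like union of discs and edges glued at vertices, and $\nu-1$ is additive under such gluing.
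\end{proof}

Place a vertex $o_F$ in each face of $\tilde G$, equivariantly, and join it by a spoke to each angle of $F$. Direct the spoke towards $o_F$ if the angle is big, and away from $o_F$ otherwise. Call the resulting digraph $\tilde R$.

\begin{lemma}\label{lem:label}
For some labelling, $\tilde R$ satisfies (D1) and (D2).
\end{lemma}

\begin{proof}
We first show that (D1) holds for every labelling. Let $S$ be a sink of $\tilde R/\Lambda$ and let $Y$ be the set of faces with $o_F\in S$. Every vertex of a face of $Y$ has its big angle in $Y$. So each maximal region of the other faces has $\beta=0$, and its interior is a disc by Lemma \ref{lem:beta}. Hence the spokes of the faces in $Y$ form a graph of rank $2$. A vertex with two angles in $Y$ has a small one and so belongs to $S$. Thus the spokes of $Y$ outside $S$ are pendant, and $S$ has rank $2$.

Now let $\Gamma$ be $p1$ or $pg$. Labellings are the orientations of $R=\tilde R/\Gamma$ with outdegree $1$ on $V(G)$ and $3$ at each $o_F$. Suppose that none satisfies (D2). Fix one, and apply Proposition \ref{prop:polygon}. Regard $\varphi_i$ as a linear function on the plane, so that $h_i-\varphi_i$ is bounded. Call a generator of $\ker\varphi_i\subset\Gamma$ a \emph{period}. For every integer $\mu$, exactly $a_i$ arcs per period leave $\{h_i\le\mu\}$.

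Let $\Pi$ be a triangle if $q=3$, and a rectangle of width about $\sqrt N$ if $q=2$. Choose it so that each $\varphi_i$ attains its minimum on $\Pi$, an integer $\mu_i$, along a side $N$ periods long. Take the faces with $h_i(o_F)>\mu_i$ for all $i$. If $q=2$, keep only those with $o_F$ between the lines through the short sides. These faces agree with $\Pi$ outside a bounded distance from $\partial\Pi$, and so does one maximal region $X$ among them.

A boundary vertex $v$ of $X$ with big angle in $F\in X$ gives a path $o_{F'}\to v\to o_F$, where $F'$ was not taken. Except for $O(\sqrt N)$ vertices near the short sides, one of these two arcs leaves some set $\{h_i\le\mu_i\}$. By \eqref{eq:flux},
\[
\beta(X)\le(q-1)N+O(\sqrt N).
\]

On the other hand $c=c^*$ for these groups and their subgroups, so we may orient $G$ by Lemma \ref{lem:good}. For each $i$ there is a directed cycle of $G$ with $\varphi_i<0$. Its lifts are disjoint, and at least $N-O(1)$ of them run out of $\Pi$ across the $i$th side. Each of these contains an arc leaving $V_X$ near that side. So $d(V_X)\ge qN-O(1)$. For large $N$ this contradicts $\beta(X)\ge d(V_X)-3$.
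\end{proof}

\subsection{Stretching}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:pointed}]
Take the labelling of Lemma \ref{lem:label}. Form $D$ from $\tilde R$ by adding arcs from each vertex $v$ of $\tilde G$ to its neighbours $v^-,v^+$ along its big angle. Then $D$ satisfies (D1) and (D2). Take $p$ from Lemma \ref{lem:eq}.

Fix a face $F$. The equations at $o_F$ and at the big angles of $F$ determine $p$ on $F$ from its values at the small angles. Solve the same equations with the small angles at the vertices of a regular $k_F$-gon, and call the result the \emph{model} of $F$.

In the model $o_F$ is an interior point, which we take as origin. The points between two consecutive corners lie inside the triangle that these corners span with $o_F$. They satisfy $u_j=\alpha_ju_{j-1}+\alpha'_ju_{j+1}$, where $\alpha_j,\alpha_j'>0$ and $\alpha_j+\alpha_j'<1$. So the determinants $\det(u_j,u_{j+1})$ all have one sign, and $u_j$ is interior to the triangle $o_Fu_{j-1}u_{j+1}$. Thus the model is a star-shaped polygon whose reflex angles are the big ones.

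The images under $p$ of the small angles form an affine image of the regular $k_F$-gon. This is trivial if $k_F=3$, and follows from equivariance if $r_F\in\{2,4,6\}$. Hence $p$ maps $F$ to an affine image of its model.

Suppose that one of these affine maps is singular. Choose $\ell\ne0$ so that $h=\ell\circ p$ is constant on that face. In each non-level face perturb $h(o_F)$ slightly, $\Lambda$-periodically, so that no spoke there is level. We apply Lemma \ref{lem:index} to $T=\tilde G\cup\tilde R$.

Each perturbed $o_F$ has higher and lower neighbours, and so has a monotone angle. Every other level component is a subdivided level component $Z$ of $\hat G$. It contains a vertex whose big angle lies in a non-level face, since otherwise it would contain a sink of rank $2$. Let $v$ be any such vertex and $F$ that face. In the model, $v$ is interior to the triangle $v^-o_Fv^+$. So one of these three points is higher than $v$ and another is lower, and one of the two angles beside the spoke $vo_F$ is monotone. By Lemma \ref{lem:index}, each $Z$ is contractible and has at most two such vertices. This contradicts Lemma \ref{lem:exits}.

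So every face maps to a simple polygon with the prescribed reflex angles. If the reflex angle at $v$ is $\theta$, then the other angles at $v$ lead from one of its edges to the other, so their sum is at least $2\pi-\theta$. Equality holds only if they fill the complementary sector without overlap. The sum of all angles on the torus is $\sum(|F|-2)\pi=2\pi|V(\hat G)|$, so equality holds at every vertex. As in Proposition \ref{prop:stretch}, $p$ extends to an equivariant homeomorphism. It carries $G$ to a pointed drawing.
\end{proof}

\section{Unions and intersections}\label{sec:unions}

It remains to prove the results of Section \ref{sec:statements}. From now on $\Gamma$ is a wallpaper group without reflections.

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Every non-empty subgraph of $G$ has $f\ge\kappa(\Gamma)$. By \eqref{eq:eps} and the fractional form of Hall's theorem, the edges and faces of $\tilde G$ can distribute their weights among their vertices, invariantly, so that each vertex receives $2$. This proves (c). It also shows that $d(U)$ is the \emph{inflow} of $U$, that is, the amount $U$ receives from edges and faces it does not span. So $d\ge0$. The function $d$ is integer valued, submodular and additive over components.

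Call a connected set $W\subset V(\tilde G)$ a \emph{block} if its $\Gamma$-images are equal or disjoint. Let $\Delta$ be its stabiliser, and let $H\subset G$ be the image of the subgraph it spans, so that $\Gamma_H=\Delta$. The inflow of $W$ modulo $\Delta$ is $f(H)-\sum\eps(F)/r_F$, summed over the orbits of faces spanned by $W$. The stabilisers of these faces lie in $\Delta$, so the sum has at most one non-zero term, of size at most $\frac12$, for each cone point of $\R^2/\Delta$. The table now gives two facts.
\begin{itemize}
\item[(i)] A block with no inflow has a wallpaper group as stabiliser.
\item[(ii)] A finite block $W$ with at least two vertices has $d(W)\ge3$.
\end{itemize}
For (ii), put $n=|\Delta|$. Then $nf(H)\ge n\lceil3/n\rceil$, while the faces spanned by $W$ weigh at most $n\lceil3/n\rceil-3$.

For (a), take a minimal non-empty $U'\subset U$ with $d(U')=0$. It is connected, and by submodularity its images under $\Gamma/\Lambda$ are equal or disjoint. Apply (i) to a component of its preimage.

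For (b), consider the finite non-empty sets that minimise $d$. They are connected, and the union and intersection of two that meet are again minimisers. An inclusion-minimal one is a block. By (ii) the minimum is therefore $2$, the value at a single vertex.

Suppose that a minimiser $U$ has at least two vertices. Let $W$ be the union of all minimisers meeting $U$. It is a block, and each of its finite subsets lies in a minimiser contained in $W$. By (ii) it is infinite, so its stabiliser $\Delta$ is infinite. Its inflow is at most $2$ and is $\Delta$-invariant, so it is zero. By (i), $\Delta$ is a wallpaper group.

Say that $v$ \emph{depends on} $w$ if $v$ receives a positive amount from an edge or face containing $w$. No finite non-empty set has zero inflow, so $W$ contains an infinite chain of dependence without repetitions. Two of its vertices differ by a translation in $\Delta$. Repeating the part between them gives a chain that runs to infinity within a strip. Translating this gives arbitrarily many disjoint infinite chains in $W$. Some minimiser contains all their starting points, and each chain leaves it. Each exit adds at least a fixed positive amount to the inflow, which contradicts $d=2$.
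\end{proof}

\begin{lemma}\label{lem:union}
Let $G$ be full and $\kappa$-sparse. Suppose that $f(H)\ge f(G)>\kappa(\Gamma)$ for every connected subgraph $H$ with an edge, and that $f(G)\ge2$ if $\Gamma=p1$. If tight subgraphs $A$ and $B$ share an edge, then $A\cup B$ is tight.
\end{lemma}

\begin{proof}
No tight subgraph is full. Put $J=A\cap B$ and $M=A\cup B$, and assume that $f(A)\ge f(B)$. By \eqref{eq:mod} and \eqref{eq:mono}, $1\le f(M)\le f(B)$. We must show that $\kappa(M)\ge f(M)$. If $f(M)=1$, it suffices to show that $M$ is not full. In that case $\kappa(\Gamma)=0$, so $\kappa$ agrees with $c$ on all subgraphs.

Suppose that $J$ is disconnected. Then $f(J)\ge f(A)+\min\{2,f(A)\}$. This forces $f(A)=f(B)=3$ and $f(M)=1$, and $J$ has exactly two components. So $\Gamma_M$ is cyclic, as required.

Now let $J$ be connected, so that $\Gamma_M=\langle\Gamma_A,\Gamma_B\rangle$ and $\Gamma_J\subset\Gamma_A\cap\Gamma_B$. If $A$ is balanced, then $\Gamma_M=\Gamma_B$ and we are done. Three cases remain.

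\emph{Case 1: $J$ is balanced.} Then $f(A)=f(B)=2$ and $f(M)=1$. Each of $\Gamma_A,\Gamma_B$ is generated by a translation or a half-turn. If $M$ were full, both would be translations and $\Gamma=\Gamma_M=p1$. This is excluded, as $f(G)=1$.

\emph{Case 2: $J$ is unbalanced and $f(B)=2$.} If $\kappa=c$, the groups $\Gamma_A,\Gamma_B$ are the same $C_2$ or consist of parallel translations. If $\kappa=c^*$, then $\Gamma_M$ consists of translations and half-turns and is not $p1$. Either way $\kappa(M)=2$.

\emph{Case 3: $J$ is unbalanced and $f(B)=1$.} Then $f(M)=1$ and $f(J)=f(A)$, so $c(J)=c(A)$. If $\Gamma_A=C_2$, then $\Gamma_A\subset\Gamma_B$. If $\Gamma_A=Z_t$, it preserves the axis of the frieze group $\Gamma_B$. Otherwise $\Gamma_J$ is $Z_g$, $D_\infty$ or $C_n$ with $n\ge3$, and both groups preserve its axis or centre. So $M$ is not full.
\end{proof}

\section{Orientations on the torus and the Klein bottle}\label{sec:orient}

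We use two classical facts. First, a convex lattice polygon without interior lattice points either lies between two consecutive lattice lines or is unimodularly equivalent to the triangle $(0,0),(2,0),(0,2)$ \cite{Ark,Rab}. Second, a one-sided simple closed curve on the Klein bottle generates the first homology group modulo torsion (see the list of simple closed curves in \cite{Lick}).

\begin{proof}[Proof of Proposition \ref{prop:polygon}]
Fix $x_0\in\mathcal O$. For $x\in\mathcal O$, the arcs of $x_0$ that are reversed in $x$ form an integral $1$-cycle. Let $[x]\in H_1(\Sigma;\R)$ be its class, and let $Q$ be the convex hull of these classes. Reversing a directed cycle of $x$ adds its class to $[x]$, and any other member of $\mathcal O$ is obtained by reversing edge-disjoint directed cycles. So $x$ satisfies (D2) if $[x]$ is interior to $Q$. By hypothesis this never happens.

Let $\Gamma=p1$. We claim that every lattice point of $Q$ is some $[x]$. Such a point is the class of a real cycle $y$ with $0\le y\le1$ on the arcs of $x_0$. Write $y=z+\partial\psi$, where $z$ is an integral cycle and $\psi$ is a real function on the coherently oriented faces. The integral cycle $z+\partial\lfloor\psi\rfloor$ differs from $y$ by less than $1$ on each arc. So it takes values in $\{0,1\}$, and reversing it proves the claim. Hence $Q$ has no interior lattice point.

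Let $\Gamma=pg$, so that $Q$ is an interval with integer ends. Take $x$ at one end. By (D1) a sink of $x$ is full, so it contains a one-sided directed cycle. Reversing this cycle changes $[x]$ by $1$. Hence $Q$ has length at most $1$.

In both cases we obtain $q$ and $\varphi_1,\dots,\varphi_q$ as in the statement, with
\[
\sum_i\max_Q\varphi_i\le q-1.
\]
The value $q=3$ is needed only for the exceptional triangle, where the $\varphi_i$ are its primitive outer normals.

Let $x_i$ maximise $\varphi_i$. Choose any integer function $h$ on $V(\tilde R)$ with $h(gt)=h(t)+\varphi_i(g)$. No directed cycle of $x_i$ has $\varphi_i>0$, so $h$ has a maximum $h_i(t)$ on the vertices reachable from $t$ in the lift of $x_i$. The function $h_i$ has the same equivariance, and does not increase along the arcs of $x_i$.

For any $x\in\mathcal O$, the number $a_i$ is therefore the total increment of $h_i$ along the arcs of $x$ that are reversed in $x_i$. This equals $\varphi_i[x_i]-\varphi_i[x]$. Summing over $i$ gives \eqref{eq:flux}.
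\end{proof}

\section{Completing sparse surface graphs}\label{sec:complete}

\subsection{Two extensions}

Let $G$ be full and $\kappa$-sparse. Each of the following operations is performed along a facial walk $P$ and lowers $f$ by $1$.
\begin{itemize}
\item $P$ is a \emph{corner} $v,e,u,e',w$ with $e\ne e'$. Add a vertex joined to $v$, $u$ and $w$, creating two triangular faces.
\item $\Gamma=p1$ and $P=v_1\dots v_kv_1$ bounds a face, with $k\ge4$. In this face add a cycle $z_1\dots z_k$, the edges $v_iz_i$ and the chord $z_1z_3$.
\end{itemize}
A tight subgraph $C$ \emph{blocks} $P$ if it contains $P$. When $C$ is full and pinched, we also require that some unfolding contains a lift of the walk $P$.

\begin{lemma}\label{lem:gadget}
If $P$ is not blocked, the extended graph is $\kappa$-sparse.
\end{lemma}

\begin{proof}
Let $Z$ be a connected subgraph violating the count, and put $C=Z\cap G$. Suppose first that $Z$ omits a new edge. Then it has at most twice as many new edges as new vertices, so $f(Z)\ge f(C)$. By \eqref{eq:mono}, $C$ has no edge, and so it has at most one vertex. In the first operation, $Z$ is then an edge or an unbalanced digon. In the second, consecutive $v_i$ are distinct, and it follows that $f(Z)\ge3$. Neither is a violation.

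So $Z$ contains all the new edges. Then $C\cup P$ is connected, has the same group as $Z$, and satisfies $f(C\cup P)\le f(C)=f(Z)+1\le\kappa(Z)$. Unless $Z$ is full and pinched, this shows that $C\cup P$ blocks $P$.

If $Z$ is full and pinched, then $f(C)\le1$, so $C$ does not lift injectively and $Z$ is unfolded at an old vertex. The new part of the unfolding is then connected and determines a lift of $P$. This gives an unfolding of $C\cup P$, which again blocks $P$.
\end{proof}

\subsection{The last edge on the torus}

In this subsection $\Gamma=p1$, and $\rho$ denotes rank.

\begin{lemma}\label{lem:last}
Let $G$ be full with $f(G)=1$. Suppose that $f(H)\ge3-\rho(H)$ for every connected subgraph $H$ with an edge. Then the boundary of some face is not blocked.
\end{lemma}

Call such a subgraph \emph{critical} if $f(H)=3-\rho(H)$. Tight subgraphs are critical, and $G$ has no loops. We first note the following.
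\begin{itemize}
\item[$(\dagger)$] If critical subgraphs $A,B$ share an edge, then $A\cap B$ and $A\cup B$ are critical.
\end{itemize}
Indeed, let $A\cap B$ have $j$ components, and let $J$ be one of largest rank that has an edge. The others have rank at most $1$, and so have $f\ge2$. Also $\rho(A\cup B)\le\rho(A)+\rho(B)-\rho(J)+j-1$. Therefore $f(A\cup B)+f(A\cap B)\ge f(A)+f(B)+j-1$, and \eqref{eq:mod} gives $(\dagger)$.

\begin{lemma}\label{lem:tri}
Suppose that $G$, as in Lemma \ref{lem:last}, has a triangular face. Then it has a triangular face $T$ with an edge $e$ such that every critical subgraph properly containing $e$ contains $\partial T$.
\end{lemma}

\begin{proof}
Let $T$ be a triangular face with edges $e_1,e_2,e_3$. By $(\dagger)$, a critical subgraph containing $e_i$ meets $\partial T$ in $e_i$ or in $\partial T$, and there is a largest one, $B_i$, of the first kind. We seek $T$ and $i$ with $B_i=e_i$.

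By $(\dagger)$ the $B_i$ are edge-disjoint. Applying $(\dagger)$ to $B_i$ and $B_j\cup\partial T$ shows that they meet only at the vertices of $T$. So $\sum f(B_i)-6\ge1$, and one of them, say $B_1$, is balanced.

Say that a balanced subgraph \emph{encloses} whatever lies in its disc faces. Suppose that $B_1$ encloses $T$. The part of $B_2$ in that disc is balanced and meets the rest of $B_2$ in one vertex. It must be all of $B_2$, since otherwise the rest would violate the count. So $B_2$ is balanced and enclosed by $B_1$. It does not enclose $T$, because $B_1$ has no cutvertex and joins $T$ to the outside.

We may therefore choose $T$ and $e=e_i$ so that $B=B_i$ is balanced, does not enclose $T$, and is minimal subject to this. Suppose that $B\ne e$. Deleting from $G$ everything that $B$ encloses does not decrease $f$. So adding it to $B$ does not increase $f$. By the maximality in the definition of $B_i$, every disc face of $B$ is a face of $G$. By Euler's formula one of them is a triangle $T'$.

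One of the three subgraphs $B'_j$ belonging to $T'$ omits $e$. It contains at most one edge of $T$, so the critical graph $B\cup B'_j$ meets $\partial T$ only in $e$. Hence $B'_j$ is a proper subgraph of $B$. If it encloses $T'$, then another of the three is a proper subgraph of $B$ that does not. Either way the minimality of $B$ is contradicted.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:last}]
We use induction on $|V(G)|$.

Suppose that $G$ has a triangular face, and take $T$ and $e$ from Lemma \ref{lem:tri}. Form $G'$ by contracting $e$ and merging the other two edges of $T$. A violation of the count in $G'$ would come from a violation in $G$, or from a critical subgraph that properly contains $e$ but does not contain $\partial T$. So $G'$ satisfies the hypotheses, and has a face $F'$ that is not blocked.

Suppose that $C$ blocks the corresponding face of $G$. If $C$ contains both ends of $e$, then $C\cup e$ is critical, so it contains $\partial T$. By $(\dagger)$ so does $C$. Thus $C$ contains either $\partial T$ or at most one end of $e$. In both cases its image in $G'$ has the same rank and the same value of $f$. An unfolding of $C$ gives an unfolding of the image, since $\partial T$, if present, lifts to a triangle in it. So $F'$ is blocked, a contradiction.

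Now suppose that $G$ has no triangular face. The numbers $|F|-4$ are non-negative and have sum $2f(G)=2$. Choose $F$ with $|F|\ge5$, and suppose that $C$ blocks it. Let $\Omega\neq F$ be a face of $C$, containing $n$ vertices and $m$ edges of $G$. Adding these to $C$ shows that $m-2n\le f(C)-1$. Moreover
\[
1\ge\sum_{F''\subset\Omega}(|F''|-4)=|\partial\Omega|-4\chi(\Omega)-2(m-2n),
\]
where $|\partial\Omega|$ is the total length of the boundary walks. Hence
\[
|\partial\Omega|\le4\chi(\Omega)+2f(C)-1.
\]
If $C$ is balanced, it has a face with $\chi=-1$, and $|\partial\Omega|\le1$ is impossible. If $\rho(C)=1$, it has an annular face, and $|\partial\Omega|\le3$ is impossible without loops.

So $C$ is full and pinched, and its faces other than $F$ have length at most $5$. Take an unfolding $K$ at $s$ that contains a lift of $\partial F$. As in Lemma \ref{lem:KN}, $K$ is connected and the three lifts of $s$ are affinely independent. Some angle of $C$ at $s$ has its two edges attached in $K$ to different lifts $s_i,s_j$. This angle lies in a face $\Omega\ne F$.

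The walk $\partial\Omega$ visits $s$ at most twice and has class zero. So its jump from $s_i$ to $s_j$ is cancelled by a jump from $s_j$ to $s_i$. The two subwalks between these visits therefore lift to closed walks in $K$, and one has length $2$. Thus $C$ contains a balanced digon or a vertex of degree $1$. Neither is possible in a critical graph of rank $2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:complete}}

Adding a path with two new inner vertices preserves sparsity, by \eqref{eq:mono}. By adding such paths we make $G$ connected, with every face in $\R^2/\Gamma$ a disc containing at most one cone point. Then $G$ is full. By Lemma \ref{lem:gadget} and induction on $f(G)$, it suffices to find a walk that is not blocked whenever $f(G)>\kappa(\Gamma)$. Suppose that every corner is blocked.

Among the connected subgraphs with an edge, take $B$ with $f(B)$ least, and maximal subject to this. If $B\ne G$, some corner has one edge in $B$ and the other outside $B$. Let $C$ block it. By \eqref{eq:mono} we have $f(B\cap C)\ge f(C)$, so $f(B\cup C)\le f(B)$. This contradicts the choice of $B$. Hence $B=G$.

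Unless $\Gamma=p1$ and $f(G)=1$, Lemma \ref{lem:union} now applies. The same choice of corner then shows that a maximal tight subgraph is all of $G$. But $G$ is not tight.

So $\Gamma=p1$ and $f(G)=1$, and $G$ satisfies the hypotheses of Lemma \ref{lem:last}. That lemma gives a face which is not blocked. It has length at least $4$, since a triangle blocks itself, and so the second extension applies. \qed

\end{document}
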